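\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\N}{\mathbf{N}}
\newcommand*\A{\mathbb{A}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\R{\mathbb{R}}
\newcommand*\E{\mathbb{E}}
\renewcommand*\P{\mathbb{P}}
\newcommand*\Ocal{\mathcal{O}}
\newcommand*\Pcal{\mathcal{P}}
\newcommand*\dd{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
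\newtheorem{example}[theorem]{Example}

\title{Sampling from $p$-adic varieties with a bounded number of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Maazouz and Kaya integrate and sample on a variety $X$ over a non-archimedean local field by cutting it with random linear spaces of complementary dimension. This takes at least $1/\vol(X)$ slices, a number that is unbounded even for quadrics. We show that the dependence on the volume disappears once the slices have dimension $\ell\geq\ell_0$, where $\ell_0$ depends only on the degree $d$ of $X$. One slice then estimates the volume with relative variance exponentially small in $\ell$, and a bounded expected number of slices gives an exact sample from a prescribed density. The bounds are uniform in the field, the dimension and the variety, which may be singular. In large residue characteristic the least possible $\ell_0$ lies between $d^2$ and $1^2+2^2+\dots+d^2$.
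\end{abstract}

\maketitle

\section{Introduction}

Questions about the typical behaviour of a $p$-adic object often ask for an integral over an algebraic variety, or for a random point on it. The $p$-adic Crofton formulas of Kulkarni and Lerario \cite{KL} and of B\"urgisser, Kulkarni and Lerario \cite{BKL} express the volume of a variety as an average over its linear sections. Following the real method of Breiding and Marigliano \cite{BM}, El Maazouz and Kaya \cite[Theorems 1.1 and 1.2]{EK} used zero-dimensional sections to construct an unbiased estimator of integrals and an exact sampler.

The cost of their method is governed by the volume. A random linear space of complementary dimension meets the integral points of $X$ with probability at most $\vol(X)$, and the Monte Carlo bound of \cite[Section 5]{EK} controls only the absolute error. The volume can be exponentially small in the bit size of the equations, even for a smooth quadric (Section~\ref{sec:examples}). Random slices are also used over finite fields, for sampling \cite{CS} and in second moment arguments \cite{PS}, but there the varieties of interest have normalized size comparable to $1$.

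In this paper we remove the dependence on the volume by using slices of bounded positive dimension. To our knowledge, no bound for the relative variance of a $p$-adic Crofton formula that is uniform over the varieties of a given degree was known. No such bound holds over $\R$, where a proper affine subspace almost always misses a tiny sphere. Over a non-archimedean local field, forms in many variables have zeros. We show that this forces the volume of a variety to spread out in all but boundedly many directions.

\subsection{The setup}

Let $K$ be a non-archimedean local field of any characteristic, with valuation ring $\Ocal$, uniformizer $\varpi$, and residue field $k$ of size $q$ and characteristic $p$. By a \emph{variety} we mean a reduced closed subscheme $X\subset\A^N$ over $K$ of pure dimension $n$. It may be singular or reducible. Its smooth $K$-points form an analytic manifold, which carries the volume measure $\mu_X$ of \cite{EK}; see Section~\ref{sec:volume}. Let $X^\circ$ be the set of smooth points in $\Ocal^N$, and put $\vol(X)=\mu_X(X^\circ)$. Functions $f$ are Borel functions on $X^\circ$. Other bounded regions are reached by scaling, and unbounded ones through the projective closure (Section~\ref{sec:projective}).

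Fix $0\leq\ell\leq n$ and put $s=n-\ell$. For $A\in\Ocal^{s\times N}$ and $b\in\Ocal^s$, the \emph{slice}
\[
X_{A,b}=\{x\in X^\circ: Ax=b,\ A_{|T_xX}\text{ is surjective}\}
\]
is an analytic manifold of dimension $\ell$, possibly empty. Define
\[
\overline f(A,b)=w\int_{X_{A,b}}f\dd\mu_{X_{A,b}},\qquad w=\frac{1-q^{-(n+1)}}{1-q^{-(\ell+1)}}.
\]
For $\ell=0$ this agrees almost everywhere with the function $\overline f$ of \cite{EK}. Throughout, $(\bm A,\bm b)$ is uniform in $\Ocal^{s\times N}\times\Ocal^s$.

\subsection{Main results}

The first theorem concerns integration. Its identity is the Crofton formula, and the new part is the inequality.

\begin{theorem}\label{thm:variance}
For every $d\geq1$ there are constants $\ell_0=\ell_0(d)$ and $C=C(d)$ with the following property. Let $X\subset\A^N$ be a variety of dimension $n$ and degree at most $d$ over any non-archimedean local field. Let $\ell_0\leq\ell\leq n$ and put $\eta=Cq^{-(\ell-\ell_0+1)}$. Then every square integrable $f\colon X^\circ\to\R$ satisfies
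\[
\E\big[\overline f(\bm A,\bm b)\big]=\int f\dd\mu_X,
\qquad
\Var\big[\overline f(\bm A,\bm b)\big]\leq\eta\,\vol(X)\int f^2\dd\mu_X.
\]
If $p$ exceeds a constant $p_0(d)$, one can take $\ell_0=1^2+2^2+\dots+d^2$.
\end{theorem}

This is the usual variance bound for the estimator built from $1/\eta$ independent uniform points of $X^\circ$. In particular, one slice estimates $\vol(X)$ with relative variance at most $\eta$, however small the volume is.

The second theorem concerns sampling. To \emph{use} a slice means to evaluate $\overline f(A,b)$ and possibly to draw one point of $X_{A,b}$ with density proportional to $f$. These are the two operations performed on a slice in \cite{EK}.

\begin{theorem}\label{thm:sampling}
In the setting of Theorem~\ref{thm:variance}, let $f$ be a probability density on $X^\circ$ with $f\leq\kappa/\vol(X)$. The algorithm of Section~\ref{sec:algorithm} returns a point whose density is exactly $f$, and it uses at most $80+4\kappa\eta$ slices in expectation.
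\end{theorem}

Both theorems follow from an estimate for small balls.

\begin{theorem}\label{thm:balls}
There are constants $\ell_0=\ell_0(d)\geq1$ and $C_0=C_0(d)\geq1$ such that every variety $X\subset\A^N$ of dimension $n$ and degree at most $d$, over any non-archimedean local field, satisfies
\[
\mu_X(a+\varpi^j\Ocal^N)\leq C_0\,q^{-j(n-\ell_0+1)}\vol(X)
\qquad(a\in\Ocal^N,\ j\geq1).
\]
If $p>p_0(d)$, one can take $\ell_0=1^2+2^2+\dots+d^2$.
\end{theorem}

Oesterl\'e's estimate \cite{Oesterle} bounds the left side by $dq^{-jn}$. The point of Theorem~\ref{thm:balls} is the factor $\vol(X)$. A qualitative relative is the theorem of Bik, Draisma and Snowden \cite{BDS} that the Zariski closure of the $K$-zeros of a system of forms has bounded codimension.

Section~\ref{sec:projective} gives the projective versions of the first two theorems. Section~\ref{sec:practice} accounts for the work inside the slices: for a hypersurface of fixed degree over a fixed $\Q_p$, the cost $1/\vol(X)$ of a uniform sample drops to $\log\log(1/\vol(X))$ in an algebraic model of computation. Section~\ref{sec:examples} shows that the rate $q^{-\ell}$ is optimal, that $\ell_0\geq d^2$ is necessary over every $K$ when $d\geq2$, and that no polynomial $\ell_0(d)$ works for all $p$.

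\begin{remark}
We do not determine the least possible $\ell_0$ for large $p$, and we leave open whether it equals $d^2$. The proof of the cubic upper bound uses an ultraproduct and gives no explicit $p_0(d)$ or $C(d)$. Also, Theorem~\ref{thm:sampling} assumes that $f$ is normalized. Remark~\ref{rem:normalization} explains what happens otherwise.
\end{remark}

\subsection{Notation}

Random variables are set in bold. We also use the following symbols.

\begin{center}
\begin{tabular}{rcl}
$|\cdot|$, $\norm{\cdot}$ &--& The absolute value $q^{-\val(\cdot)}$ and the maximum norm.\\
$\mathrm{d}x$ &--& The Haar measure on $K^N$ that gives $\Ocal^N$ mass $1$.\\
$S^{N-1}$ &--& The set $\Ocal^N\setminus\varpi\Ocal^N$ of primitive vectors.\\
$\N(M)$ &--& The largest absolute value of a maximal minor of a linear\\
 & & map $M$, written in orthonormal bases.\\
$\lambda(d)$ &--& The number $1^2+2^2+\dots+d^2$.
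\end{tabular}
\end{center}

\section{Background and preliminaries}

\subsection{Volume and the co-area formula}\label{sec:volume}

Near each point of an $n$-dimensional analytic submanifold of $K^N$, some coordinate projection to $K^n$ is an isometry onto an open set. The volume measure is the pull-back of Haar measure by such charts. Subvarieties of smaller dimension are null sets.

We use the change of variables formula (see \cite{Igusa}) in the following form. If $\Psi$ is an analytic map between manifolds of equal dimension, $D$ is a Borel set on which its Jacobian does not vanish, and $H\geq0$ is Borel, then
\begin{equation}\label{eq:change}
\int_D H(\Psi(x))\,|\mathrm{Jac}\,\Psi(x)|\dd x=\int H(y)\,\#(D\cap\Psi^{-1}(y))\dd y.
\end{equation}
The multiplicity will be bounded by B\'ezout's inequality: the number of nondegenerate solutions of a square polynomial system is at most the product of the degrees.

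For a fixed $A$ and a Borel function $H\geq0$ on $X^\circ$, the co-area formula reads
\begin{equation}\label{eq:coarea}
\int_{\Ocal^s}\int_{X_{A,b}}H\dd\mu_{X_{A,b}}\dd b=\int_{X^\circ}H(x)\N(A_{|T_xX})\,\mu_X(\mathrm dx).
\end{equation}
It holds in every characteristic. Indeed, in an isometric chart, pick $s$ coordinates whose minor in $A_{|T_xX}$ is largest and replace them by $Ax$. The Jacobian has absolute value $\N(A_{|T_xX})$, and the remaining coordinates give isometric charts of the slices.

\begin{lemma}\label{lem:mean}
If $\bm M$ is uniform in $\Ocal^{s\times n}$ and $s=n-\ell$, then $\E[\N(\bm M)]=1/w$.
\end{lemma}

\begin{proof}
The number $\N(\bm M)$ is the product of the distances of each row from the span of the earlier rows. Given those rows, the $i$th distance is distributed as the norm of a uniform vector in $\Ocal^r$, where $r=n-i+1$. This norm has mean $(1-q^{-r})/(1-q^{-r-1})$, and the product of these means telescopes.
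\end{proof}

\begin{lemma}\label{lem:jensen}
Every $P\in K[\tau]$ of degree at most $e$ satisfies $\int_{\Ocal^\times}|P(\tau)|\dd\tau\geq\frac12\,4^{-e}|P(0)|$.
\end{lemma}

\begin{proof}
Assume $P(0)\neq0$ and write $P=P(0)\prod(1-\alpha_i\tau)$ over $\overline K$. Let $\bm\tau$ be a uniform unit. If $|\alpha_i|\neq1$, then $|1-\alpha_i\bm\tau|\geq1$. If $|\alpha_i|=1$ and $j\geq0$, the units with $\val(1-\alpha_i\tau)>j$ lie in one coset of $\varpi^{j+1}\Ocal$. Hence
\[
\E[\val(1-\alpha_i\bm\tau)]\leq\sum_{j\geq0}\frac{q^{-j-1}}{1-q^{-1}}=\frac{q}{(q-1)^2}.
\]
Since $q^{q/(q-1)^2}\leq4$, Jensen's inequality gives $\E|P(\bm\tau)|\geq4^{-e}|P(0)|$. Finally, $\Ocal^\times$ has measure at least $1/2$.
\end{proof}

\subsection{Forms in many variables}

We quote the following results.

\begin{enumerate}
\item[(F1)] For all $c,d,m$ there is an integer $\beta(c,d,m)$ such that, over every non-archimedean local field, any $c$ forms of degree $d$ in $\beta(c,d,m)$ variables vanish on a common $m$-dimensional subspace. This is Brauer's theorem \cite{Brauer}. His bound depends on the field only through bounds for diagonal forms, and these are uniform by Birch \cite{Birch} in characteristic $0$ and by Lang \cite{Lang} in characteristic $p$.
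\item[(F2)] Over $k((t))$ with $k$ finite, forms of degrees $e_1,\dots,e_r$ in more than $\sum e_i^2$ variables have a nontrivial common zero \cite{Lang,Greenberg}.
\item[(F3)] Henselian valued fields of residue characteristic $0$ are elementarily equivalent if their residue fields and their value groups are. An extension of such fields is elementary if it is so on residue fields and on value groups. This is the Ax--Kochen--Ershov principle \cite{AK,vdD}.
\item[(F4)] A field is pseudofinite if it is perfect, it has absolute Galois group $\widehat\Z$, and every absolutely irreducible plane curve over it has infinitely many rational points. Infinite ultraproducts of finite fields are pseudofinite. A pseudofinite field that is relatively algebraically closed in another pseudofinite field is an elementary subfield of it \cite{Ax,FJ}.
\end{enumerate}

\subsection{Choosing a zero algebraically}

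For the cubic bound on $\ell_0$ we must choose a zero of a system of forms as an algebraic function of its coefficients, with complexity independent of $K$. We do this with the help of random parameters.

\begin{lemma}\label{lem:selection}
Fix degrees $e_1,\dots,e_r\geq1$ and $m>\sum e_i^2$. There are integers $p_0,a$ and a finite set $\Pcal$ of polynomials over $\Z$ with the following property. Let $p>p_0$, and let $\gamma$ be the coefficient vector of a system of forms of these degrees in $m$ variables over $K$. Then, for a set of $\omega\in\Ocal^a$ of measure at least $1/2$, the system has a zero $v\in\Ocal^m$ such that some coordinate of $v$ is $1$ and each coordinate is a simple root of $P(\gamma,\varpi,\omega,T)\in K[T]$ for some $P\in\Pcal$.
\end{lemma}

\begin{proof}
It suffices to obtain roots of nonzero polynomials $P(\gamma,\varpi,\omega,T)$. To make them simple, close $\Pcal$ under $\partial/\partial T$ and take $p_0$ larger than all the degrees.

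Suppose that this weaker statement fails. Enumerate the integer polynomials in $\gamma,\varpi,T,\omega_1,\omega_2,\dots$, regarded as indeterminates. For each $i$ we find $(K_i,\varpi_i,\gamma_i)$, of residue characteristic greater than $i$, such that the conclusion fails for the first $i$ polynomials on a set $B_i\subset\Ocal_i^{\mathbb N}$ of measure at least $1/2$. Let $(K^*,\varpi,\gamma)$ be a nonprincipal ultraproduct. It is henselian, its residue field $k^*$ is pseudofinite of characteristic $0$, and its value group is elementarily equivalent to $\Z$. By (F2) and (F3), the system $\gamma$ has a nontrivial zero in $K^*$.

The ultraproduct $\Omega$ of the spaces $\Ocal_i^{\mathbb N}$ carries the Loeb measure \cite{Loeb}. This is a countably additive probability measure that gives an ultraproduct of Borel sets the ultralimit of their measures. A point $\omega\in\Omega$ defines integral elements $\omega_1,\omega_2,\ldots$ of $K^*$. Let $E_\omega$ be the relative algebraic closure of $\Q(\gamma,\varpi,\omega_1,\omega_2,\dots)$ in $K^*$. It is henselian, and by Hensel's lemma its residue field $k_\omega$ is relatively algebraically closed in $k^*$.

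The density of a definable subset of $(k^*)^e$ is the ultralimit of the proportions of its factors. We claim that almost every $\omega$ has the following property.
\begin{quote}
$(*)$ Every subset of $(k^*)^e$ of positive density that is definable with parameters from $k_\omega$ contains a tuple of residues of the $\omega_j$.
\end{quote}
The parameters are residues of integral roots of finitely many nonzero polynomials $P(\gamma,\varpi,\omega_1,\dots,\omega_j,T)$. Fix these $P$, the index $j$, the defining formula and a rational $\delta>0$. There are countably many such choices. In $K_i$, given $\omega_1,\dots,\omega_j$, there are at most $\Delta$ possible parameter tuples, where $\Delta$ is the product of the degrees of the $P$. The probability that one of them defines a set of proportion greater than $\delta$ that is missed by the next $t$ disjoint $e$-tuples is at most $\Delta(1-\delta)^t$. Letting $t\to\infty$ proves the claim.

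Fix $\omega$ satisfying $(*)$. Consider an absolutely irreducible plane curve over $k_\omega$ that is not a vertical line. By Weil's bound, the first coordinates of its $k^*$-points form a set of positive density, even after finitely many are removed. By $(*)$ and relative algebraic closedness, the curve has infinitely many $k_\omega$-points. The monic irreducible polynomials of each degree also have positive density, so every finite extension of $k^*$ comes from $k_\omega$. The restriction map between the absolute Galois groups is therefore bijective. By (F4), $k_\omega$ is an elementary subfield of $k^*$.

The $e$-tuples that meet every coset of the $e$th powers in $(k^*)^\times$ have positive density. So if $x\in E_\omega^\times$ has valuation divisible by $e$ in $K^*$, then some $x/\omega_j$ with $\omega_j$ a unit is an $e$th power in $K^*$, and hence in $E_\omega$. The value group of $E_\omega$ is thus a pure subgroup containing $\val(\varpi)$. By Presburger's quantifier elimination it is an elementary subgroup.

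By (F3), $E_\omega$ is an elementary subfield of $K^*$, so the system has a nontrivial zero over $E_\omega$. Divide it by a coordinate of least valuation. Each coordinate is then a root of a nonzero polynomial $P(\gamma,\varpi,\omega,T)$. By {\L}o\'s's theorem, $\omega$ lies outside the ultraproduct of the $B_i$. That set is therefore null, although it has measure at least $1/2$.
\end{proof}

\section{The volume of small balls}\label{sec:balls}

In this section we prove Theorem~\ref{thm:balls}. We first replace $\mu_X$ by measures with a density, which can be restricted to affine subspaces.

\begin{definition}
A \emph{measure of type} $(d_1,\dots,d_c;e)$ on $K^N$ is a measure
\[
\nu=h(F(x))\,\norm{G(x)}\dd x,
\]
where $F=(F_1,\dots,F_c)$ are polynomials with $\deg F_i\leq d_i$, $G$ is a finite tuple of polynomials of degree at most $e$, and $h\colon K^c\to\R_{\geq0}$ is bounded and Borel. The type \emph{spreads in dimension $m$ with constant $C_1\geq1$} if every measure of this type on $K^m$ satisfies
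\begin{equation}\label{eq:spread}
\nu(\varpi^j\Ocal^m)\leq C_1q^{-j}\,\nu(S^{m-1})\qquad(j\geq1).
\end{equation}
\end{definition}

Suppose that $\Ocal^N=W\oplus W'$ with $W$ of rank $m$, and that for each $z\in W'$ the density of $\nu$, restricted to $z+W\cong\Ocal^m$, defines a measure satisfying \eqref{eq:spread}. Integrating over $z\in\varpi^jW'$ gives
\begin{equation}\label{eq:fubini}
\nu(\varpi^j\Ocal^N)\leq C_1q^{-j}\,\nu\big(S^{N-1}\cap(W+\varpi^j\Ocal^N)\big).
\end{equation}
Averaging over $W$, as in the proof of Warning's second theorem \cite{Warning}, turns a gain in one direction into a gain in almost all directions.

\begin{lemma}\label{lem:lift}
If a type spreads in dimension $m$ with constant $C_1$, then every measure of this type on any $K^N$ satisfies
\[
\nu(a+\varpi^j\Ocal^N)\leq C_1q^{-j(N-m+1)}\nu(\Ocal^N)\qquad(a\in\Ocal^N,\ j\geq1).
\]
\end{lemma}

\begin{proof}
The claim is trivial for $N<m$. Types are preserved by translation and by restriction to affine subspaces. We may therefore take $a=0$, and \eqref{eq:fubini} holds for every direct summand $W$ of rank $m$. Let $\bm W$ have the $\GL(N,\Ocal)$-invariant law. This group is transitive on $S^{N-1}$, so a given primitive vector lies in $\bm W+\varpi^j\Ocal^N$ with probability
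\[
q^{-j(N-m)}\frac{1-q^{-m}}{1-q^{-N}}\leq q^{-j(N-m)}.
\]
Now take expectations in \eqref{eq:fubini}.
\end{proof}

\subsection{Spreading along lines}

The first argument works over every $K$. It partitions space into lines on which $F$ is constant by lowering the degree one step at a time. Partitions of this kind over finite fields appear in \cite{CT}.

\begin{proposition}\label{prop:all}
Every type spreads in some dimension $m$ with constant $2\cdot4^e$, where $m$ depends only on $d_1,\dots,d_c$.
\end{proposition}

\begin{proof}
We induct on $d=\max d_i$. For $d=0$ take $m=1$. Then $\nu$ is a multiple of $\norm{G(\tau)}\dd\tau$. Translation by $\varpi\Ocal$ preserves $\Ocal^\times$, so Lemma~\ref{lem:jensen} gives $\sup_{\varpi\Ocal}\norm G\leq2\cdot4^e\int_{\Ocal^\times}\norm G$. This implies \eqref{eq:spread}.

Suppose that $m'$ works for $c$ polynomials of degree at most $d-1$, and put $m=\beta(c,d,m')$. By (F1), the degree $d$ parts of the $F_i$ vanish on a subspace $V\subset K^m$ of dimension $m'$. On every coset of $V$, the $F_i$ have degree at most $d-1$. Thus \eqref{eq:fubini} holds with $N=m$ and $W=V\cap\Ocal^m$, and it implies \eqref{eq:spread}.
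\end{proof}

The second argument needs only one line through each point. The lines may now cross, so we must show that they do not compress the measure. We combine an algebraic choice of lines, a Jacobian that is polynomial along each line, and B\'ezout's inequality. This follows the idea of Katz and Rogers in their proof of the polynomial Wolff axioms over $\R$ \cite{KR}.

\begin{proposition}\label{prop:large}
If $p$ is large in terms of $d_1,\dots,d_c$, then the type $(d_1,\dots,d_c;e)$ spreads in dimension $m=1+\sum\lambda(d_i)$, with a constant that depends only on the type.
\end{proposition}

\begin{proof}
For $x\in K^m$, consider the homogeneous components of degrees $1,\dots,d_i$ of $v\mapsto F_i(x+v)$, for $1\leq i\leq c$. Their coefficient vector $\gamma(x)$ is polynomial in $x$ of bounded degree. If $v$ is a common zero, then $F$ is constant on $x+Kv$.

Apply Lemma~\ref{lem:selection} to each $\gamma(x)$. By Fubini's theorem, a single $\omega$ works for a set of $x$ that carries at least half of the mass of $\varpi^j\Ocal^m$. Sort these $x$ by the coordinate of $v$ that equals $1$ and by the members of $\Pcal$ that occur. After permuting coordinates, we obtain a Borel set $D\subset\varpi^j\Ocal^m$ with
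\[
\nu(D)\geq\frac{\nu(\varpi^j\Ocal^m)}{2m|\Pcal|^m},
\]
and polynomials $Q_2,\dots,Q_m\in K[x,T]$ of degree at most $\Delta$, where $\Delta$ depends only on the type. They have the following property. Put
\[
\Gamma=\{(x,v): v_1=1,\ Q_i(x,v_i)=0,\ \partial_TQ_i(x,v_i)\neq0\text{ for }2\leq i\leq m\}.
\]
Let $\Gamma'\subset\Gamma$ be the subset where $x\in\varpi^j\Ocal^m$, $v\in\Ocal^m$, and $F$ is constant on $x+Kv$. Then every $x\in D$ is the first component of a point of $\Gamma'$.

By the implicit function theorem, $\Gamma$ is an analytic manifold with local coordinate $x$. We give it the measure $\mathrm dx$, and write $Dv$ for the derivative of $v$ with respect to $x$. For a unit $\tau$, define $\Psi_\tau\colon\Gamma\to K^m$ by $\Psi_\tau(x,v)=x+\tau v$. Its Jacobian is $\det(I+\tau Dv)$, a polynomial in $\tau$ of degree at most $m$ with constant term $1$. Apply Lemma~\ref{lem:jensen} to its product with a coordinate of $G(x+\tau v)$ that is largest at $\tau=0$. This gives
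\[
\norm{G(x)}\leq2\cdot4^{m+e}\int_{\Ocal^\times}\norm{G(x+\tau v)}\,|\det(I+\tau Dv)|\dd\tau.
\]
Multiply by $h(F(x))=h(F(x+\tau v))$ and integrate over $\Gamma'$:
\[
\nu(D)\leq2\cdot4^{m+e}\int_{\Ocal^\times}\int_{\Gamma'}h(F\circ\Psi_\tau)\,\norm{G\circ\Psi_\tau}\,|\mathrm{Jac}\,\Psi_\tau|\dd x\dd\tau.
\]
A preimage of $y$ at which the Jacobian is nonzero is a nondegenerate solution of the square system $x+\tau v=y$, $v_1=1$, $Q_i(x,v_i)=0$. There are at most $\Delta^m$ such solutions. Moreover $\Psi_\tau(\Gamma')\subset\{y\in\Ocal^m:y_1\in\tau+\varpi^j\Ocal\}$. By \eqref{eq:change}, the double integral is at most
\[
\Delta^m\int_{\Ocal^\times}\nu\{y\in\Ocal^m:y_1\in\tau+\varpi^j\Ocal\}\dd\tau\leq\Delta^mq^{-j}\nu(S^{m-1}).
\]
This proves \eqref{eq:spread} with $C_1=m\,4^{m+e+1}(|\Pcal|\Delta)^m$.
\end{proof}

\subsection{From measures to varieties}

\begin{lemma}\label{lem:limit}
Let $F=(F_1,\dots,F_c)$ be polynomials of degree at most $d$ on $K^N$, and let $G$ be the tuple of $c\times c$ minors of their Jacobian matrix. Put $Z=\{F=0\}$, and suppose that $\Sigma=\{F=0,\,G=0\}$ has dimension less than $N-c$. Then the measures
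\[
\nu_r=q^{rc}\,1_{\norm{F(x)}\leq q^{-r}}\,\norm{G(x)}\dd x
\]
satisfy $\nu_r(U)\to\mu_Z(U)$ as $r\to\infty$, for every compact open $U\subset K^N$.
\end{lemma}

\begin{proof}
Let $G_I$ be the minor on the columns $I$, and let $\pi_I\colon K^N\to K^{N-c}$ forget these coordinates. A point of $Z\setminus\Sigma$ lies in arbitrarily small balls $B$ on which, for some $I$, we have $|G_I|=\norm G$, the map $(\pi_I,F)$ is a chart, and $\pi_I$ is an isometry on $Z$. The image of $B$ in this chart is compact and open. Hence \eqref{eq:change} gives $\nu_r(B)=\mu_Z(B)$ for large $r$. A ball disjoint from $Z$ has $\nu_r$-measure $0$ for large $r$. By compactness, the lemma holds when $U\cap\Sigma=\emptyset$.

In general, let $U_\delta$ be the set of points of $U$ within distance $\delta$ of $U\cap\Sigma$. By \eqref{eq:change} and B\'ezout's inequality, $\mu_Z(U_\delta)$ and all the $\nu_r(U_\delta)$ are at most $d^c$ times the sum of the Haar measures of the sets $\pi_I(U_\delta)$. This sum tends to $0$ with $\delta$, because each $\pi_I(U\cap\Sigma)$ is a compact null set. Apply the first case to $U\setminus U_\delta$.
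\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Both sides are additive over the irreducible components of $X$, and a component with a smooth $K$-point is geometrically integral. So we assume that $X$ is geometrically integral, and that $a\in X$. The affine span of $X$ has dimension at most $n+d-1$ \cite[Lecture 18]{Harris}. It meets $\Ocal^N$ in a translate of a direct summand. Passing to this span, we may assume that $c=N-n$ is at most $d-1$. The case $c=0$ is clear.

\emph{Arbitrary $K$.} Choose linear coordinates $(y_1,\dots,y_n,z_1,\dots,z_c)$ over $K$ such that $y\colon X\to\A^n$ is finite and separable. They serve only to produce equations, and need not be orthonormal. The image of $X$ under $(y,z_i)$ is a hypersurface. Its equation $F_i$ has degree at most $d$ and is monic and separable in $z_i$. Thus $Z=\{F_1=\dots=F_c=0\}$ is finite over $\A^n$, has pure dimension $n$, and has $X$ as a component. The set $\Sigma$ of Lemma~\ref{lem:limit} lies over the zeros of the discriminants, so $\dim\Sigma<n$.

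Take a $K$-linear form $z_0$ in the $z_i$ that separates the points of one general fibre of $Z\to\A^n$. Let $F_0$ be the equation of the image of $X$ under $(y,z_0)$. It has degree at most $d$, and it vanishes on $X$ but on no other component of $Z$.

The measures $1_{|F_0|\leq\delta}\,\nu_r$ have type $(d,\dots,d;d^2)$, with $d$ entries before the semicolon. By Proposition~\ref{prop:all}, they satisfy Lemma~\ref{lem:lift} with $m$ and $C_1$ depending only on $d$. Let $r\to\infty$, using Lemma~\ref{lem:limit}, and then let $\delta\to0$. We obtain
\[
\mu_X(a+\varpi^j\Ocal^N)\leq C_1q^{-j(N-m+1)}\vol(X).
\]
Since $N\geq n$, we can take $\ell_0=m$.

\emph{Large $p$.} If $X$ is a hypersurface, apply Proposition~\ref{prop:large} and Lemmas~\ref{lem:lift} and~\ref{lem:limit} to its equation. This gives the exponent $N-\lambda(d)=n-\lambda(d)+1$, as required. We reduce to this case by a projection that creates no new integral points. We may assume $q\geq2d+3$.

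The special fibre of the closure of $X$ in $\P^N_\Ocal$ has dimension $n$ and degree at most $d$. Let $X_\infty\subset\P^{N-1}_k$ be its intersection with the hyperplane at infinity. Call $\pi\in\Ocal^{(n+1)\times N}$ \emph{good} if the reductions of its rows have no common zero on $X_\infty(\overline k)$. A point $x\in X(K)$ with $\norm x>1$ reduces to a point of $X_\infty$. For good $\pi$ it therefore satisfies $\norm{\pi x}=\norm x>1$.

Let $\bm\pi$ be uniform, and cut $X_\infty$ by its rows one at a time. At each stage there are at most $d$ geometric components, by B\'ezout's inequality. A random $k$-linear form vanishes on a given component of dimension $i$ with probability at most $q^{-i-1}$. Hence $\bm\pi$ fails to be good with probability at most $d\sum_{i=0}^nq^{-i-1}\leq d/(q-1)$. For fixed $x$ we have $\N(\bm\pi_{|T_xX})=1$ unless a uniform $(n+1)\times n$ matrix over $k$ has a kernel, which has probability at most $1/(q-1)$. Finally, $\bm\pi$ almost surely maps $X$ birationally to a hypersurface $X'$ of degree at most $d$.

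Since $(d+1)/(q-1)\leq1/2$, some good birational $\pi$ satisfies
\[
\tfrac12\,\mu_X(a+\varpi^j\Ocal^N)\leq\int_{a+\varpi^j\Ocal^N}\N(\pi_{|T_xX})\,\mu_X(\mathrm dx)\leq\mu_{X'}(\pi a+\varpi^j\Ocal^{n+1}).
\]
By goodness and birationality, $\vol(X')=\int_{X^\circ}\N(\pi_{|T_xX})\,\mu_X(\mathrm dx)\leq\vol(X)$. The estimate for $X'$ thus implies the estimate for $X$, with twice the constant.
\end{proof}

\begin{remark}
For a complete intersection $Z$ as in Lemma~\ref{lem:limit}, with degrees $d_1,\dots,d_c$ and $p$ large, Proposition~\ref{prop:large} gives directly $\ell_0=1+\sum(\lambda(d_i)-1)$. For $c$ quadrics this is $4c+1$.
\end{remark}

\section{Sampling from affine varieties}\label{sec:affine}

We now prove Theorems~\ref{thm:variance} and~\ref{thm:sampling}, with the $\ell_0$ of Theorem~\ref{thm:balls} and with $C=12C_0$. We omit the argument $(\bm A,\bm b)$ inside expectations.

For $x\in X^\circ$, a \emph{random slice through $x$} is a pair $(A,Ax)$, where $A\in\Ocal^{s\times N}$ has density $w\N(A_{|T_xX})$. This is a probability density by Lemma~\ref{lem:mean}, and we write $\E_x$ for the corresponding expectation. Integrating \eqref{eq:coarea} over $A$ gives, for Borel functions $g\geq0$ and $\Theta(A,b)\geq0$,
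\begin{equation}\label{eq:palm}
\E[\overline g\,\Theta]=\int g(x)\,\E_x[\Theta]\,\mu_X(\mathrm dx).
\end{equation}

\subsection{The second moment}

\begin{proposition}\label{prop:energy}
For integrable $f,g\geq0$ we have
\[
\E[\overline f\,\overline g]\leq w^2\iint\frac{f(x)g(y)}{\norm{x-y}^s}\,\mu_X(\mathrm dx)\,\mu_X(\mathrm dy).
\]
\end{proposition}

\begin{proof}
Fix $A$, and let $\overline f_r(A,b)$ be the mean of $\overline f(A,\cdot)$ on $b+\varpi^r\Ocal^s$. By \eqref{eq:coarea} and the bound $\N(A_{|T_xX})\leq1$,
\[
\int_{\Ocal^s}\overline f_r\,\overline g_r\dd b\leq w^2q^{rs}\iint f(x)g(y)\,1_{A(x-y)\in\varpi^r\Ocal^s}\,\mu_X(\mathrm dx)\,\mu_X(\mathrm dy).
\]
For $x\neq y$, the vector $\bm A(x-y)$ is uniform in the ball of radius $\norm{x-y}$ in $K^s$. The indicator therefore has expectation at most $q^{-rs}\norm{x-y}^{-s}$. By martingale convergence, $\overline f_r\to\overline f$ and $\overline g_r\to\overline g$ almost everywhere. Fatou's lemma finishes the proof.
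\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
The identity is \eqref{eq:palm} with $\Theta=1$. For $x\in\Ocal^N$, Theorem~\ref{thm:balls} gives
\begin{equation}\label{eq:potential}
\begin{split}
\int_{X^\circ}\big(\norm{x-y}^{-s}-1\big)\,\mu_X(\mathrm dy)
&\leq\sum_{j\geq1}q^{js}\mu_X(x+\varpi^j\Ocal^N)\\
&\leq C_0\vol(X)\sum_{j\geq1}q^{-j(\ell-\ell_0+1)}\leq\frac\eta6\vol(X).
\end{split}
\end{equation}
Let $f\geq0$ and $I=\int f\dd\mu_X$. The kernel in \eqref{eq:potential} is symmetric and nonnegative, and $2f(x)f(y)\leq f(x)^2+f(y)^2$. So Proposition~\ref{prop:energy} gives
\[
\E\big[\overline f^{\,2}\big]\leq w^2\Big(I^2+\frac\eta6\vol(X)\int f^2\dd\mu_X\Big).
\]
Since $\ell\geq1$, we have $w^2\leq2$ and $w^2-1\leq2q^{-\ell}\leq\eta/6$. Also $I^2\leq\vol(X)\int f^2\dd\mu_X$. Hence $\Var[\overline f]\leq\frac\eta2\vol(X)\int f^2\dd\mu_X$. For general $f$, apply this to the positive and negative parts and use $\Var[\overline f]\leq2\Var[\overline{f_+}]+2\Var[\overline{f_-}]$.
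\end{proof}

\subsection{Rejection sampling}\label{sec:algorithm}

Plain rejection sampling needs an almost sure bound on $\overline f$, and a variance bound does not supply one. We truncate $\overline f$ and then cancel the resulting bias. The tool is a Bernoulli factory, used with a power series as in \cite{NP}. We need the following case of Huber's theorem \cite[Theorem 1]{Huber}. There is an algorithm which, given independent flips of a coin with unknown heads probability $\varphi\leq1/4$, simulates a coin with heads probability exactly $2\varphi$ and makes at most $38$ flips in expectation.

Let $f\geq0$ be bounded with $I=\int f\dd\mu_X>0$, and let $M$ be a number with
\begin{equation}\label{eq:M}
M\geq2\big(I+\eta\vol(X)\sup f\big).
\end{equation}
To flip the \emph{$x$-coin}, draw a random slice through $x$ and declare heads with probability $\max(0,1-M/\overline f)$, read as $0$ if $\overline f=0$. The algorithm repeats the following round until it returns a point.

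\begin{enumerate}
\item Draw $(\bm A,\bm b)$. Continue with probability $\min(1,\overline f(\bm A,\bm b)/M)$, and otherwise end the round.
\item Draw $x\in X_{\bm A,\bm b}$ with density proportional to $f$.
\item Draw an integer $i\geq0$ with probability $2^{-i-1}$. Run Huber's algorithm $i$ times on the $x$-coin. If all $i$ results are heads, return $x$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
By \eqref{eq:palm}, Proposition~\ref{prop:energy} and \eqref{eq:potential}, every integrable $g\geq0$ satisfies
\begin{equation}\label{eq:bilinear}
\int g(x)\,\E_x[\overline f]\,\mu_X(\mathrm dx)=\E[\overline f\,\overline g]\leq M\int g\dd\mu_X.
\end{equation}
So $\E_x[\overline f]\leq M$ for almost every $x$. Since $1-M/z\leq z/(4M)$ for $z>0$, the heads probability $\varphi(x)$ of the $x$-coin is at most $1/4$ for almost every $x$.

By \eqref{eq:palm}, the probability that a round reaches step (2) and draws a point of a Borel set $D$ is
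\[
\E\Big[\,\overline{f1_D}\,\min\big(1/\overline f,\,1/M\big)\Big]=\frac1M\int_Df(x)\,(1-\varphi(x))\,\mu_X(\mathrm dx).
\]
Given $x$, step (3) succeeds with probability
\[
\sum_{i\geq0}2^{-i-1}(2\varphi(x))^i=\frac1{2(1-\varphi(x))}.
\]
A round therefore returns a point of $D$ with probability $\frac1{2M}\int_Df\dd\mu_X$. The output has density $f/I$, and the expected number of rounds is $2M/I$.

A round reaches step (3) with probability at most $I/M$. Since $i$ has mean $1$, that step uses at most $38$ slices in expectation. The expected total is at most
\[
\frac{2M}I\Big(1+\frac{38I}M\Big)=\frac{2M}I+76.
\]
Under the hypotheses of the theorem, $I=1$ and we can take $M=2(1+\kappa\eta)$.
\end{proof}

\begin{remark}\label{rem:normalization}
The proof does not need the exact value of $I$. Every $M$ satisfying \eqref{eq:M} gives an exact sampler, at a cost of at most $2M/I+76$ slices. For $f=1$ an upper bound $V$ on $\vol(X)$ is enough. By Theorem~\ref{thm:variance}, a median of means of $O_d(\log(1/\delta))$ slices gives a number $V$ with $\vol(X)\leq V\leq4\vol(X)$, with probability at least $1-\delta$. This is done once, and on that event all later samples are exact.
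\end{remark}

\section{Sampling from projective varieties}\label{sec:projective}

Let $X\subset\P^N$ be a variety of dimension $n$ and degree at most $d$. Give its smooth $K$-points the volume measure of the Fubini--Study metric \cite[Section 4]{EK}, and let $\vol(X)$ be the total mass. For $A\in\Ocal^{s\times(N+1)}$, let $\overline f(A)$ be $w$ times the integral of $f$ over the transversal part of $X\cap\{Ax=0\}$. Let $\bm A$ be uniform.

\begin{theorem}\label{thm:projective}
With $\ell$ and $\eta$ as in Theorem~\ref{thm:variance}, every square integrable $f$ satisfies
\[
\E[\overline f(\bm A)]=\int f\dd\mu_X,\qquad\Var[\overline f(\bm A)]\leq2\eta\vol(X)\int f^2\dd\mu_X.
\]
A probability density $f\leq\kappa/\vol(X)$ can be sampled exactly with at most $92+16\kappa\eta$ slices in expectation.
\end{theorem}

\begin{proof}
For a primitive linear form $h$, the chart $U_h=\{x:|h(x)|=\norm x\}$ is isometric to $\Ocal^N$. In this chart, $\{\bm Ax=0\}$ has the law of the affine space used above. So the affine results apply to $f_h=f1_{U_h}$, and \eqref{eq:palm} holds chart by chart.

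Let $\bm h$ be a uniform primitive form. A given point lies in $U_{\bm h}$ with probability $\alpha=(1-q^{-1})/(1-q^{-N-1})\geq1/2$. Hence $\overline f=\alpha^{-1}\E_{\bm h}[\overline{f_{\bm h}}]$. This gives the mean, and by convexity
\[
\Var[\overline f]\leq\alpha^{-2}\eta\vol(X)\,\E_{\bm h}\int f_{\bm h}^2\dd\mu_X=\alpha^{-1}\eta\vol(X)\int f^2\dd\mu_X.
\]
Two given points both lie in $U_{\bm h}$ with probability at least $(1-q^{-1})^2\geq1/4$. So $\overline f\,\overline g\leq4\E_{\bm h}[\overline{f_{\bm h}}\,\overline{g_{\bm h}}]$ for $f,g\geq0$, and \eqref{eq:bilinear} holds with $M=8(1+\kappa\eta)$. The rest of the proof of Theorem~\ref{thm:sampling} is unchanged.
\end{proof}

\section{Sampling from the slices in practice}\label{sec:practice}

We now count the work inside the slices, for the uniform distribution on a hypersurface over $\Q_p$. An \emph{operation} is one of the following: an arithmetic operation or test in $\Q_p$ or $\R$; evaluating $\val$ or $|\cdot|$; drawing a uniform element of $\Z_p$ or $[0,1]$; or listing the $\Q_p$-roots of a univariate polynomial of bounded degree. These are the primitives of the exact method in \cite{EK}. We make no claim about bit complexity. Implied constants in this section depend only on $p$ and $d$.

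A function is \emph{constructible} if it lies in the $\Q$-algebra generated by the valuations and absolute values of semialgebraic functions. By Macintyre's quantifier elimination \cite{Macintyre}, a fixed semialgebraic or constructible function can be evaluated in $O(1)$ operations. We use two theorems of Denef \cite{Denef86,Denef00}. First, integrating a bounded constructible function over $\Z_p$ in one variable gives a constructible function of the others. Second, for a constructible function of parameters and one variable $t\in\Z_p$, the range of $t$ splits, up to finitely many points, into boundedly many cells
\[
\{t:\ j_1\leq\val(t-t_0)\leq j_2,\ t-t_0\in\zeta(\Q_p^\times)^e\}
\]
on which the function depends only on the parameters and $\val(t-t_0)$. The bounds $j_1,j_2$ may be infinite, and the cells and their centers $t_0$ depend semialgebraically on the parameters.

\begin{corollary}\label{cor:cost}
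Let $X\subset\A^N$ be defined over $\Q_p$ by a squarefree polynomial $F$ of degree at most $d$. Suppose that a number $V$ with $0<\vol(X)\leq V\leq4\vol(X)$ is given. Then an exactly uniform point of $X^\circ$ can be drawn with, in expectation, $O(1)$ evaluations of $F$ and $\nabla F$ and
\[
O\big(N+\log\log(3+1/\vol(X))\big)
\]
further operations.
\end{corollary}

\begin{proof}
Put $\ell=\ell_0$ and $m=\ell+1$. Run the algorithm with $f=1$ and $M=2(1+\eta)V$. It uses $O(1)$ slices in expectation. If $N\leq m$, we instead treat $X^\circ$ itself as the only slice.

\emph{Drawing a slice.} The space $\{\bm Ax=\bm b\}$ meets $\Ocal^N$ with probability $\E[\N(\bm A)]$, which is given by Lemma~\ref{lem:mean}. Conditionally on this, by invariance, the intersection has the law of $u+B\Ocal^m$. Here $u$ is uniform, and $B\in\Ocal^{N\times m}$ is uniform among the matrices that are injective modulo $p$. If such a $B$ spans $\ker A$, then
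\[
\N(A_{|T_xX})=\N(A)\,\norm{\nabla F(x)B}/\norm{\nabla F(x)}.
\]
By invariance, $\N(\bm A)$ is independent of $\ker\bm A$. A random slice through $x$ is therefore obtained by putting $u=x$ and accepting $B$ with probability $\norm{\nabla F(x)B}/\norm{\nabla F(x)}$, which has mean at least $1/2$. Either kind of slice costs $O(N)$ operations. Interpolation then gives the coefficients $\gamma$ of $y\mapsto F(u+By)$ from $O(1)$ evaluations.

\emph{Its volume.} The slice is isometric to the set $Y$ of nonsingular zeros of this polynomial in $\Ocal^m$. Split $Y$ according to the first index $i$ at which the partial derivative is largest. On the $i$th piece, forgetting $y_i$ is a local isometry to $\Ocal^\ell$. The number $\rho_i(\gamma,t)\leq d$ of points over $t$ is constructible. So $\vol(Y)=\sum_i\int\rho_i(\gamma,t)\dd t$ is a fixed constructible function of $\gamma$.

\emph{A point on it.} Draw $(i,t)$ with density $\rho_i(\gamma,t)/\vol(Y)$, one coordinate at a time, and then pick one of the points over $t$ uniformly. The conditional density of a coordinate $t'$ is proportional to a constructible function. Choose a cell according to its mass. Then choose $j=\val(t'-t_0)$ by inverting its distribution function, which up to normalization is constructible in the parameters and $p^j$. The cell lies in $\Z_p$, so $j\geq-O(1)$, and doubling and bisection find $j$ in $O(\log(2+|j|))$ operations. Given $j$, draw $t'$ by rejection in $O(1)$ expected trials.

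Since $\rho_i\leq d$, the probability that some such $j$ exceeds $r$ is $O(p^{-r}/\vol(Y))$. So the point costs $O(\log\log(3+1/\vol(Y)))$ operations in expectation. Finally, step (1) accepts with probability at most $w\vol(Y)/M$. Thus a round draws a point from a slice with $\vol(Y)\leq p^{-r}\vol(X)$ with probability at most $p^{-r}$. Summing over $r$ gives the bound.
\end{proof}

\section{Examples and lower bounds}\label{sec:examples}

\subsection{Linear spaces}

\begin{example}
Let $X$ be a linear subspace and $\ell<n$. Then $\vol(X)=1$, and $\overline1$ takes only the values $0$ and $w$. Its variance is $w-1\geq\frac12q^{-\ell-1}$. So the rate $q^{-\ell}$ in Theorem~\ref{thm:variance} cannot be improved.
\end{example}

\subsection{Thin cylinders}

\begin{proposition}\label{prop:lower}
Let $K$ be arbitrary, $d\geq2$ and $\ell<d^2$. Then $\Var[\overline1]/\vol(X)^2$ is unbounded on the smooth hypersurfaces $X$ of degree $d$ and positive volume. If $\ell\leq d^2-2$, the probability that the slice is nonempty can be arbitrarily small.
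\end{proposition}

\begin{proof}
Put $u=d^2$. Let $\mathrm{Nm}$ be the norm form of the unramified extension of degree $d$, in an integral basis, and let
\[
\Phi(y)=\sum_{i=0}^{d-1}\varpi^i\,\mathrm{Nm}(y^{(i)}),\qquad y=(y^{(0)},\dots,y^{(d-1)})\in K^u.
\]
The summands have distinct valuations modulo $d$, so the $K$-points of $Y=\{\Phi=1\}$ form a nonempty subset of $\Ocal^u$. Over $\overline K$ the norm form is a product of independent linear forms, so its gradient is nonzero wherever its value is. Hence $Y$ is smooth. For $r\geq1$ put $Y_r=\varpi^rY$ and $X=Y_r\times\A^1$. Then $n=u$ and $\vol(X)=\vol(Y_r)=q^{-r(u-1)}\vol(Y)$.

The set $X^\circ$ is covered by $q^r$ balls of radius $q^{-r}$, and so is its image under any $A$. The slice is therefore nonempty with probability at most $q^{r-rs}$. If $\ell\leq u-2$, this is at most $q^{-r}$, and the Cauchy--Schwarz inequality gives $\E[\overline1^{\,2}]\geq q^r\vol(X)^2$.

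If $\ell=u-1$, the slice is cut out by one equation $A'y+az=b$. When $|a|\geq q^{-r}$ and $|b|\leq|a|$, it is a graph over all of $Y_r$. Its volume is then at least $|a|^{-1}\int_{Y_r}\N(A'_{|T_yY_r})\dd\mu_{Y_r}$. By Lemma~\ref{lem:mean}, the mean of this over $A'$ is at least $\vol(X)/(2|a|)$. Thus
\[
\frac{\E[\overline1^{\,2}]}{\vol(X)^2}\geq\int_{q^{-r}\leq|a|\leq1}\frac{|a|}{4|a|^2}\dd a\geq\frac{r+1}8.\qedhere
\]
\end{proof}

\begin{remark}
Over $\Q_p$, the proof applies to any form $\Phi$ of degree $d$ in $u\geq2$ variables with no nontrivial zero. One takes for $Y$ a nonempty level set $\{\Phi=\text{const}\neq0\}$, scaled into $\Ocal^u$, and obtains $\ell_0\geq u$. For each $p$ there are infinitely many $d$ that admit such a form with $u>\exp(d/\log^2d)$ \cite{LM}. The condition that $p$ be large therefore cannot be dropped from the polynomial bound in Theorem~\ref{thm:variance}.
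\end{remark}

\end{document}
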